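\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\title{An amalgamated free product with no maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Per}{\operatorname{Per}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\begin{abstract}
By means of an uncountable chain of groups acting on one countable tree, we construct a nontrivial amalgamated free product which has no maximal subgroup. This settles two questions asked by G. Higman and B. H. Neumann in 1954. The group has cardinality $\aleph_1$, which is least possible by a theorem of Gelander and Glasner.
\end{abstract}

\maketitle

\section{Introduction}

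The \emph{Frattini subgroup} $\Phi(G)$ of a group $G$ is the intersection of its maximal subgroups, with $\Phi(G)=G$ if there are none. Higman and Neumann \cite{HN} proved that a nontrivial free product has trivial Frattini subgroup. They asked whether the Frattini subgroup of an amalgamated free product $A*_CB$, with $A\neq C\neq B$, can be larger than $C$, and whether such a product must have a maximal subgroup at all.

The inclusion $\Phi(A*_CB)\leq C$ was established under various extra hypotheses (see for example \cite{Wh, AT}), and then for all countable groups by Gelander and Glasner \cite{GG}. To our knowledge both questions have remained open in general. We answer them with the following example, which uses no axioms beyond ZFC.

\begin{theorem}\label{main}
There exists a group $G=A*_CB$, where $A$ and $B$ are the unions of strictly increasing chains $C=A_0<A_1<\cdots$ and $C=B_0<B_1<\cdots$, such that
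\begin{enumerate}
\item $G$ is torsion-free, $|G|=\aleph_1$, and $C$ has countable index in $G$;
\item every uncountable subgroup of $G$ is conjugate to a subgroup of $A$, to a subgroup of $B$, or to one of the groups $\langle A_m,B_n\rangle$ with $0\leq m,n\leq\infty$ (here $A_\infty=A$ and $B_\infty=B$);
\item $G$ is simple; and
\item $G$ has no maximal subgroup.
\end{enumerate}
\end{theorem}

Thus $\Phi(G)$ is as large as it could be. The example also shows that countability cannot be dropped from a theorem of Goffer, Osin and Rybak \cite{GOR} on groups acting on hyperbolic spaces (see Remark \ref{hyperbolicspaces}).

The plan comes from Corson's construction \cite{Co} of simple groups with no maximal or proper abnormal subgroups, which modifies one of Obraztsov \cite{Ob0}. There the group is the union of a chain in which a new element and a nontrivial old element always generate the whole preceding term, so a subgroup which meets the chain cofinally is everything. The first uncountable group without uncountable proper subgroups is due to Shelah \cite{Sh}.

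In an amalgam this cannot be achieved, because elements with a common fixed vertex in the Bass--Serre tree generate only elements fixing that vertex. We build a chain of length $\omega_1$, all of whose terms act on the same countable tree, in which this is the only obstruction. Every uncountable subgroup of the union then contains the pointwise stabilizer of a finite set of vertices, and the shape of the tree prevents such a subgroup from being maximal. The embedding theorem of Obraztsov \cite{Ob} used in \cite{Co} does not keep track of a tree, so we prove a substitute. As in \cite{Sh}, the new group is assembled along a filtration of the old one, but we use amalgams of hyperbolic groups where Shelah uses small cancellation quotients.

The substitute is Lemma \ref{step}, at the end of Section \ref{background}. Theorem \ref{main} is deduced from it in Section \ref{construction}.

\section{Background Results}\label{background}

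A subgroup $K\leq L$ is \emph{malnormal} if $K\cap gKg^{-1}=\{1\}$ for all $g\in L\setminus K$. Trivial and infinite cyclic groups count as hyperbolic. A finitely generated subgroup of a hyperbolic group is quasiconvex if and only if it is undistorted. We use the basic geometry of hyperbolic spaces as in \cite{BH}, and the following facts. For (i)--(iii) see \cite{BH, GMRS, Gi}, for (iv) see \cite[Theorem C]{Ka1}, and for (v) see \cite{BF, Ka2}.

\begin{proposition}\label{facts}
Let $L$ be a torsion-free hyperbolic group with a word metric, and let $P$ and $P'$ be quasiconvex subgroups.
\begin{enumerate}[(i)]
\item The subgroup $P\cap P'$ is quasiconvex. Only finitely many double cosets $PgP'$ satisfy $P\cap gP'g^{-1}\neq\{1\}$. If $s\neq 1$, only finitely many cosets $gP$ satisfy $\langle s\rangle\cap gPg^{-1}\neq\{1\}$.
\item For each $R$ there is $D$ such that, if the $R$-neighborhoods of $gP$ and $g'P'$ meet in a set of diameter greater than $D$, then $gPg^{-1}\cap g'P'g'^{-1}\neq\{1\}$.
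\item Given finitely many nontrivial elements of $L$, suitable nontrivial powers of them generate a quasiconvex free subgroup.
\item Every noncyclic subgroup of $L$ contains a free group of rank two which is malnormal and quasiconvex in $L$.
\item If $H$ is malnormal and quasiconvex in $L$ and in a second torsion-free hyperbolic group $M$, then $L*_HM$ is torsion-free and hyperbolic, and $L$ and $M$ are quasiconvex in it.
\end{enumerate}
\end{proposition}

A \emph{typed tree} is a countable tree whose vertices are assigned \emph{types} in $\mathbb{Z}$, subject to the following rules. Adjacent vertices have consecutive types. The \emph{height} of a vertex is the absolute value of its type, and its neighbors of greater and of smaller height are its \emph{parents} and its \emph{children}. A vertex of type $0$ has exactly two parents, of types $1$ and $-1$. Every other vertex has exactly one parent. We write $\T$ for the typed tree in which every vertex of positive height has infinitely many children.

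All actions and embeddings preserve types. The pointwise stabilizer in $K$ of a vertex $p$, or of a set $Y$, is written $K_p$, or $K_Y$. For a set $P$ of vertices, $\up P$ consists of $P$ and all ancestors of its elements. A \emph{subtree} will always mean a nonempty connected set $P$ of vertices with $\up P=P$.

Let $K$ act on a typed tree. A subtree $\Theta$ is \emph{$K$-finite} if $\Theta=\up P$ for some connected $K$-invariant set $P$ with finitely many orbits. An integer $d$ \emph{bounds} $\Theta$ if $P$ can be chosen to have heights at most $d$. In that case the vertices of $\Theta$ of height at most $d$ form a connected set with finitely many orbits. Since a tree has no cycles, it follows that a vertex of $\Theta$ of height greater than $d$ has exactly one child in $\Theta$. Such a vertex therefore has a unique descendant of height $d$ in $\Theta$, with the same stabilizer in $K$. If $K$ is finitely generated, every finite set of vertices lies in a $K$-finite subtree. A subtree is \emph{small} if it is $\{1\}$-finite. There are only countably many small subtrees of $\T$.

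A \emph{core} for $K$ is a $K$-finite subtree containing every vertex whose stabilizer in $K$ is nontrivial. The action of $K$ is \emph{tame} if $K$ is torsion-free and hyperbolic, there is a core for $K$, and all vertex stabilizers are quasiconvex.

Let $\Per(F)$ denote the set of vertices with finite orbit under $F$. It is empty or a subtree. Suppose that $L$ acts tamely and $\{1\}\neq F\leq L$. Then $\Per(F)$ lies in every core for $L$, and by Proposition \ref{facts}(i) it has finitely many vertices of each height. Hence $\Per(F)$ is empty or small.

Our first lemma adjoins to a subgroup an element which acts as freely as its fixed vertices permit. Its part (a) is a combination argument of the kind found in \cite{Gi, Ar, Ka1}.

\begin{lemma}\label{freeword}
Let $L$ act tamely on a typed tree, let $K\leq L$ be malnormal and quasiconvex, and let $\Delta$ be a core for $K$. Suppose $s\in K\setminus\{1\}$, $x\in L\setminus K$, and $Y=\Per(\langle s,x\rangle)$ is nonempty. Let $Z\subseteq L\setminus K$ be finite. Then there is a nontrivial $y\in\langle s,x\rangle$ which fixes $Y$ pointwise and is such that, for $H=\langle K,y\rangle$,
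\begin{enumerate}[(a)]
\item $H=K*\langle y\rangle$ is malnormal and quasiconvex in $L$, and $H\cap Z=\emptyset$;
\item $H\Delta$ is a core for $H$; and
\item for $h,h'\in H$ and $p,p'\in\Delta$ we have $hp=h'p'$ if and only if $(h,p)\sim(h',p')$, where $\sim$ is the equivalence relation on $H\times\Delta$ generated by
$$(hk,p)\sim(h,kp)\quad(k\in K,\ p\in\Delta),\qquad (hy,q)\sim(h,q)\quad(q\in Y).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex of $Y$ is fixed by a nontrivial power of $s$, so $Y\subseteq\Delta$. Fix a core $\Theta\supseteq\Delta$ for $L$ and an integer $d$ bounding both $\Theta$ and $\Delta$.

We first find a free subgroup $F=\langle a,b\rangle$ of rank two in $\langle s,x\rangle$ with the following properties. It is malnormal and quasiconvex in $L$, it fixes $Y$ pointwise, and it meets trivially every conjugate of $K$ and every $L_p$ with $p\notin Y$.

There are finitely many vertices $p\in\Per(\langle s\rangle)\setminus Y$ of height at most $d$. Each has an infinite orbit under $\langle s,x\rangle$, so we may choose $f_p\in\langle s,x\rangle$ with $f_pp\notin\Per(\langle s\rangle)$. The group $\langle s,x\rangle$ induces a finite group on the small subtree $Y$. By Proposition \ref{facts}(iii) there is therefore a quasiconvex free group $F_1$, fixing $Y$ pointwise, which is generated by nontrivial powers of $s$, of $x^{-1}sx$ and of the elements $f_p^{-1}sf_p$. Malnormality of $K$ shows that $F_1$ is noncyclic and that no conjugate of $K$ contains a subgroup of finite index in $F_1$. By the choice of the $f_p$, neither does any $L_p$ with $p\notin Y$. (A vertex of $\Theta$ of height greater than $d$ may be replaced here by its descendant of height $d$.)

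So the intersections of $F_1$ with these subgroups have infinite index in $F_1$. By Proposition \ref{facts}(i) they are finitely generated and fall into finitely many conjugacy classes in $F_1$. Their Stallings graphs are not coverings, so some cyclically reduced word $v$ labels no path in any of these graphs. Choose $u\in F_1$ not commuting with $v$. For large $m$, the cyclic reduction of each nontrivial element of $\langle v^m,uv^mu^{-1}\rangle$ contains $v^{\pm1}$, so this subgroup meets all the intersections trivially. Applying Proposition \ref{facts}(iv) to it gives $F$.

Put $y=ab\,ab^2\cdots ab^N$, where $N$ will be large. In the rest of the proof, \emph{uniform} constants are those not depending on $N$. Use a finite generating set of $L$ which includes $a$, $b$ and generators of $K$. Proposition \ref{facts}(ii) gives:
\begin{enumerate}
\item[$(\dagger)$] for each $R$, the $R$-neighborhoods of two distinct sets among the cosets $gK$ and $gF$ meet in a set of uniformly bounded diameter.
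\end{enumerate}
A reduced word $h=k_0y^{n_1}k_1\cdots y^{n_m}k_m$ in $K*\langle y\rangle$ determines a path starting at $1$ in the Cayley graph of $L$. Its \emph{$K$-sides} spell shortest words for the $k_j$ in the generators of $K$, and its \emph{$y$-sides} spell the $y^{n_j}$ in $a$ and $b$. A $y$-side, the next $K$-side and the next $y$-side lie in three distinct cosets, so by $(\dagger)$ their concatenation is a uniform quasigeodesic. As $y$-sides have length at least $N^2/2$, the local-to-global principle shows that for large $N$ all these paths are uniform quasigeodesics. Hence $H=K*\langle y\rangle$ is quasiconvex, and $H\cap Z=\emptyset$ for large $N$. Likewise a cyclically reduced $h\in H\setminus K$ determines a bi-infinite $h$-invariant uniform quasigeodesic $\gamma_h$. When $h$ is a power of $y$ this is the line $\ell$ through $1$ labelled $\cdots yyy\cdots$, regarded as one side.

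Next we check malnormality. Suppose $ghg^{-1}=h'$ with $h,h'\in H\setminus\{1\}$. Changing $g$ within $HgH$, we may take $h$ and $h'$ cyclically reduced. If both lie in $K$ then $g\in K$. So assume by symmetry that $h'\notin K$. If $h\in K$ then $\gamma_{h'}$ is uniformly close to $gK$, which contradicts $(\dagger)$ for large $N$. Thus $h\notin K$, and the paths $g\gamma_h$ and $\gamma_{h'}$ are uniformly close.

Take a segment of $\gamma_{h'}$ spelling $y^{\pm1}$. By $(\dagger)$, a $K$-side of $g\gamma_h$ can follow this segment for only a uniformly bounded distance. Therefore some $y$-side of $g\gamma_h$ follows it for a distance at least $\varepsilon N^2$, with $\varepsilon>0$ uniform. By $(\dagger)$ again the two $y$-sides lie in the same coset of $F$. They lie on lines $u\ell$ and $u'\ell$ in the Cayley tree of this coset, where $u\in gH$ and $u'\in H$. For large $N$ these lines share a segment of length $2N+3$. Such a segment contains a subword $ab^ja$, which occurs just once per period of $\ell$. So $u^{-1}u'\in\langle y\rangle$ and $g\in H$. This proves (a).

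For (b) and (c), choose a finite set $P\subseteq\Theta$ of vertices of height at most $d$ such that $KP$ and $LP$ contain all the vertices of height at most $d$ in $\Delta$ and in $\Theta$ respectively. For $p\in LP$ let
$$\Lambda_p=\{g\in L\mid g^{-1}p\in P\}.$$
If $p=gp_0$ with $p_0\in P$, then $\Lambda_p$ is at uniformly bounded Hausdorff distance from $gL_{p_0}$. So the sets $\Lambda_p$ are uniformly quasiconvex. By Proposition \ref{facts}(ii), for large $N$ we have:
\begin{enumerate}
\item[$(\ddagger)$] if a $y$-side in the coset $uF$ stays uniformly close to $\Lambda_p$, then $F\cap L_{u^{-1}p}\neq\{1\}$, and so $u^{-1}p\in Y$.
\end{enumerate}

The set $H\Delta$ is an $H$-finite subtree, because $\Delta$ and $y\Delta$ both contain $Y$. Suppose $h\in H\setminus\{1\}$ fixes a vertex $p$. We want $p\in H\Delta$, and we may assume that $p$ has height at most $d$ and that $h$ is cyclically reduced. If $h\in K$ then $p\in\Delta$. Otherwise $\gamma_h$ stays uniformly close to $\Lambda_p$, and $(\ddagger)$ gives $p\in HY$. This proves (b).

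In (c) one implication is clear. For the other it suffices to show that $(1,p)\sim(h,p')$ whenever $p=hp'$ with $p,p'\in\Delta$. Suppose first that the common height of $p$ and $p'$ is at most $d$. Multiplying $h$ on both sides by elements of $K$, we may assume $p,p'\in P$. Then $1,h\in\Lambda_p$, so the path of $h$ stays uniformly close to $\Lambda_p$. Let $u_j$ be the initial point of its $j$-th $y$-side. By $(\ddagger)$ each $u_j^{-1}p$ lies in $Y$, and so
$$(1,p)\sim(u_1,u_1^{-1}p)\sim(u_1y^{n_1},u_1^{-1}p)\sim(u_2,u_2^{-1}p)\sim\cdots\sim(h,p').$$
If the height is greater than $d$, apply this to the descendants of $p$ and $p'$ of height $d$, and pass to ancestors using $\up Y=Y$.
\end{proof}

By part (c), the typed $H$-tree $H\Delta$ is determined by the action of $K$ on $\Delta$ and by $Y$. Notice also that if $c\in K_Y$, then replacing the generator $y$ by $cy^{-1}$ changes neither $H$ nor the relation $\sim$.

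The second lemma amalgamates two actions. The quasiconvexity assertion in it is close to a criterion of Bigdely and Wise \cite{BW}.

\begin{lemma}\label{amalgam}
Let $L$ and $M$ act tamely on typed trees $\Theta_L$ and $\Theta_M$ which are $L$-finite and $M$-finite respectively. Let $H$ be a common subgroup, malnormal and quasiconvex in both. Let $\Theta_H$ be a typed $H$-tree which is equivariantly embedded in both trees as a core for $H$. Then $E=L*_HM$ acts tamely on an $E$-finite typed tree which contains $\Theta_L$ and $\Theta_M$, glued along $\Theta_H$, as cores for $L$ and $M$. Moreover $L$ and $M$ are malnormal and quasiconvex in $E$.
\end{lemma}

\begin{proof}
Let $\mathcal{S}$ be the Bass--Serre tree of $L*_HM$, whose vertices and edges are the left cosets of $L$, $M$ and $H$. Since $H$ is malnormal in both factors, a nontrivial element of $E$ fixes at most one edge of $\mathcal{S}$. So $L$, $M$ and $H$ are malnormal in $E$. By Proposition \ref{facts}(v), $E$ is torsion-free and hyperbolic and these three subgroups are quasiconvex.

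To each vertex or edge $\sigma$ of $\mathcal{S}$ attach the corresponding translate $\Theta_\sigma$ of $\Theta_L$, $\Theta_M$ or $\Theta_H$, and glue along the inclusions. The result is an $E$-finite typed tree $\Theta$ in which each $\Theta_\sigma$ embeds. For a vertex $p$ of $\Theta$, the set $\mathcal{S}_p=\{\sigma\mid p\in\Theta_\sigma\}$ is a connected subgraph of $\mathcal{S}$.

Suppose $g\in L\setminus\{1\}$ fixes a vertex $p\notin\Theta_L$. Then $g$ fixes the shortest path in $\mathcal{S}$ from the vertex $L$ to $\mathcal{S}_p$. Let $e$ be the last edge of this path and $\sigma\in\mathcal{S}_p$ its last vertex. Since $\Theta_e$ is a core in $\Theta_\sigma$ for the stabilizer of $e$, we get $p\in\Theta_e$, which contradicts $e\notin\mathcal{S}_p$. So $\Theta_L$ is a core for $L$, and similarly $\Theta_M$ is a core for $M$.

It remains to show that each $E_p$ is quasiconvex. Choose finite sets $P_L\subseteq\Theta_L$ and $P_M\subseteq\Theta_M$ which meet every $L$-orbit, respectively every $M$-orbit, of vertices having the type of $p$. Arrange also that $P_L\cap P_M$ meets every $H$-orbit of such vertices in $\Theta_H$. For a vertex $\sigma=gL$ of $\mathcal{S}_p$ put
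$$\Lambda_\sigma=\{g'\in gL\mid g'^{-1}p\in P_L\},$$
and define $\Lambda_\sigma$ analogously when $\sigma=gM$. These sets are nonempty and, by tameness of the two given actions, quasiconvex in $E$ with a common constant. If an edge $e$ of $\mathcal{S}_p$ joins $\sigma$ to $\sigma'$, then $\Lambda_\sigma\cap\Lambda_{\sigma'}$ meets the coset $e$. The union $\Lambda$ of the $\Lambda_\sigma$ consists of finitely many right cosets of $E_p$, so it is enough to prove that $\Lambda$ is quasiconvex.

Use generators of $E$ lying in $L\cup M$, and let $\gamma$ be a geodesic from $g\in\Lambda_{\sigma_0}$ to $g'\in\Lambda_{\sigma_m}$. Let $\sigma_0,e_1,\sigma_1,\ldots,e_m,\sigma_m$ be the reduced path in $\mathcal{S}_p$. Then $\gamma$ visits the cosets $e_1,\ldots,e_m$ in this order. For $0<j<m$, Proposition \ref{facts}(ii) shows that $e_j$ and $e_{j+1}$ have bounded coarse intersection. By thinness of quadrilaterals, any two geodesics from $e_j$ to $e_{j+1}$ therefore pass within a bounded distance of one another. Since $\Lambda_{\sigma_j}$ meets both cosets, $\gamma$ has a point $b_j$ at bounded distance from $\Lambda_{\sigma_j}$. Put $b_0=g$ and $b_m=g'$. The sets $\Lambda_{\sigma_j}$ and $\Lambda_{\sigma_{j+1}}$ intersect, so their union is quasiconvex, and the part of $\gamma$ between $b_j$ and $b_{j+1}$ stays at bounded distance from it. None of these bounds depends on $g$, $g'$ or $j$.
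\end{proof}

We now set up the induction. Let $G$ be a group acting on $\T$, each element of which has been assigned a natural number called its \emph{label}. A subgroup $K$ is \emph{good} in $G$ if
\begin{enumerate}
\item[$(g)_1$] $K$ acts tamely on $\T$, and the children of each vertex of positive height meet infinitely many $K$-orbits;
\item[$(g)_2$] $K$ is malnormal in $G$, and is undistorted in every finitely generated subgroup of $G$ containing it; and
\item[$(g)_3$] for each $i$, only finitely many elements of $K$ have label at most $i$.
\end{enumerate}
Call $G$ \emph{admissible} if each finite subset of $G$ lies in a good subgroup. A \emph{seed} is a triple $(Y_0,f,f')$, where $Y_0$ is a small subtree of $\T$ and $f,f'\notin Y_0$ are distinct children of one vertex of $Y_0$.

\begin{lemma}\label{step}
Let $G$ be a countable admissible group and let $(Y_0,f,f')$ be a seed. Then the action and the labelling extend to a countable group $G'\geq G$ such that
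\begin{enumerate}
\item[$(*)_1$] $G'$ is admissible, and good subgroups of $G$ are good in $G'$;
\item[$(*)_2$] some $t\in G'\setminus G$ fixes $Y_0$ pointwise and has $\Per(\langle t\rangle)=Y_0$ and $tf=f'$; and
\item[$(*)_3$] if $s\in G\setminus\{1\}$, $x\in G'\setminus G$, $Y=\Per(\langle s,x\rangle)\neq\emptyset$, $c\in G_Y$ and $i\in\mathbb{N}$, then $c\in\langle s,x,x'\rangle$ for all but finitely many of those $x'\in G$ which have label at most $i$ and satisfy $\Per(\langle s,x'\rangle)=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G$ as the union of good subgroups $\{1\}=K_0\leq K_1\leq\cdots$, and choose finite sets $D_0\subseteq D_1\subseteq\cdots$ with $D_n\subseteq K_n$ and union $G$. We construct groups $L_0\leq L_1\leq\cdots$ and typed trees $\Theta_0\subseteq\Theta_1\subseteq\cdots$ such that
\begin{itemize}
\item $L_n$ acts tamely on $\Theta_n$, which is $L_n$-finite;
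\item $K_n$ is a malnormal quasiconvex subgroup of $L_n$; and
\item a core $\Delta_n\subseteq\Theta_n$ for $K_n$ is equivariantly identified with a core for $K_n$ in $\T$.
\end{itemize}
As we go we list elements $g_n\in L_n$ and vertices $q_n\in\Theta_n$, dovetailing so that every element of $\bigcup L_n$ and every vertex of $\bigcup\Theta_n$ is listed.

Let $L_0=\langle t\rangle$ be infinite cyclic and let $g_0=t$. Form $\Theta_0$ from $Y_0$, on which $t$ acts trivially, by attaching at the parent of $f$ in $Y_0$ a freely permuted family of copies $t^j(\up f\setminus Y_0)$, $j\in\mathbb{Z}$. Let $\Delta_0$ consist of $Y_0$ and the copies with $j=0,1$, identified with $Y_0\cup\up f\cup\up f'$ so that $tf=f'$.

Suppose stage $n$ is complete. First enlarge $\Theta_n$ by attaching $n+1$ new free $L_n$-orbits of children at the orbit of each of those $q_0,\ldots,q_n$ which have positive height. A new vertex of type $0$ comes with a new ray for its other parent. This preserves the three conditions above.

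Next enlarge $\Delta_n$ to a core $\Delta\subseteq\Theta_n$ for $K_n$ containing $q_n$, and extend the identification to $\Delta$. This is done in finitely many moves along the path from $\Delta_n$ to $q_n$. Each move adds $K_n\up q$, where $q$ is a child of a vertex $p$ already present. By $(g)_1$ the vertex $p$ has a child $q'$ in $\T$ outside the subtree identified so far. Both $q$ and $q'$ lie outside a core and so have trivial stabilizer in $K_n$. Hence $q\mapsto q'$ extends the identification equivariantly.

Let $X=\{g_0,\ldots,g_n\}\setminus K_n$, and let $X'$ be the set of elements of $K_{n+1}\setminus K_n$ with label at most $n$. By $(g)_3$ the set $X'$ is finite. A \emph{task} is a quadruple $(s,c,x,x')\in D_n\times D_n\times X\times X'$ in which $s\neq1$, the sets $\Per(\langle s,x\rangle)\subseteq\Theta_n$ and $\Per(\langle s,x'\rangle)\subseteq\T$ are the same nonempty subset $Y$ of $\Delta$, and $c$ fixes $Y$ pointwise.

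We treat the finitely many tasks in turn. Throughout we maintain a group $H$, initially $K_n$, which is embedded as a malnormal quasiconvex subgroup in $L_n$ and in $K_{n+1}$ and avoids $X$ and $X'$. We also maintain a core for $H$, initially $\Delta$, common to $\Theta_n$ and $\T$. Given a task, apply Lemma \ref{freeword} to $H$ in $L_n$ with $Z=X$, and to $H$ in $K_{n+1}$ with $Z=X'$. This yields $y\in\langle s,x\rangle$ and $w\in\langle s,x'\rangle$. Identify $H*\langle y\rangle$ with $H*\langle w\rangle$ by the isomorphism which is the identity on $H$ and sends
$$y\longmapsto cw^{-1}.$$
By the observation following Lemma \ref{freeword}, the identification of the old cores extends equivariantly to the new ones. We take these as the new group $H$ and its common core.

When all tasks are done, choose a core $\Delta_{n+1}\subseteq\T$ for $K_{n+1}$ which contains the common core and the $n$-th vertex in a fixed enumeration of $\T$. Let $L_{n+1}=L_n*_HK_{n+1}$, and let $\Theta_{n+1}$ be obtained from $\Theta_n$ and $\Delta_{n+1}$ by Lemma \ref{amalgam}. This completes stage $n+1$. Note that $L_n\cap K_{n+1}=H$, and that $c=yw\in\langle s,x,x'\rangle$ for every task.

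Put $G'=\bigcup L_n$. It contains $G$ and acts on $\bigcup\Theta_n=\bigcup\Delta_n=\T$, extending the action of $G$. Give each $x\in G'\setminus G$ the least label $j$ for which $x=g_j$. Since $H$ avoids $X$ at every stage, $t\notin G$, and $(*)_2$ follows because $\Theta_0$ remains a core for $L_0$ in $\T$.

We check that each $L_n$ is good. By Lemma \ref{amalgam}, $L_n$ is malnormal and quasiconvex in every later $L_m$, which gives $(g)_2$. The tree $\Theta_n$ remains a core for $L_n$, so the action of $L_n$ on $\T$ is tame, and the orbits attached at the start of each stage give the rest of $(g)_1$. For $(g)_3$, fix $i$ and take $m\geq n,i$. If $m'\geq m$, an element of $L_m\cap K_{m'+1}$ with label at most $i$ lies in $K_{m'}$, because $H$ avoided $X'$ at stage $m'$. Thus every element of $L_m\cap G$ with label at most $i$ lies in $K_m$, and there are finitely many of these. At most $i+1$ elements outside $G$ have label at most $i$, so $(g)_3$ holds.

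A good subgroup of $G$ is malnormal and undistorted in $K_m$ for all large $m$, and hence in $L_m$. So it is good in $G'$, and $(*)_1$ is proved.

Finally let $s$, $x$, $c$ and $i$ be as in $(*)_3$. Choose $n_0\geq i$ such that $s,c\in D_{n_0}$ and $x\in\{g_0,\ldots,g_{n_0}\}$. For $n\geq n_0$ the set $\Per(\langle s,x\rangle)$ lies in $\Delta_n$, and is the same whether computed in $\Theta_n$ or in $\T$. Only finitely many of the elements $x'$ in question lie in $K_{n_0}$. Any other lies in $K_{n+1}\setminus K_n$ for some $n\geq n_0$, and then $(s,c,x,x')$ was a task.
\end{proof}

\section{Construction and verification}\label{construction}

There are countably many seeds, so we may assign one to each ordinal $\alpha<\omega_1$ in such a way that every seed is used uncountably often. Let $G_0$ be the trivial group. Obtain $G_{\alpha+1}$ from $G_\alpha$ and the seed assigned to $\alpha$ by Lemma \ref{step}, and take unions at limit ordinals. Goodness of a subgroup persists in unions of chains, so every $G_\alpha$ is countable and admissible. Let
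$$G=\bigcup_{\alpha<\omega_1}G_\alpha.$$
This is an admissible, and hence torsion-free, group of cardinality $\aleph_1$ acting on $\T$. By $(*)_2$, the stabilizer $G_p$ of a vertex is transitive on the children of $p$. Also each small subtree $Y$ equals $\Per(\langle t\rangle)$ for uncountably many $t\in G_Y$.

Fix a vertex $e$ of type $0$, and let $a_n$ and $b_n$ be its ancestors of types $n$ and $-n$, with $a_0=b_0=e$. Put
$$C=G_e,\qquad A_n=G_{a_n},\qquad B_n=G_{b_n},\qquad A=\bigcup_n A_n,\qquad B=\bigcup_n B_n.$$
The two chains are strictly increasing, and $A_n$ and $B_n$ are transitive on the descendants of type $0$ of $a_n$ and $b_n$ respectively.

Collapse to a point each component of the set of vertices of positive type, and each component of the set of vertices of negative type. Regard the vertices of type $0$ as midpoints of edges. This turns $\T$ into a tree $T$ on which $G$ acts without inversions. Any two vertices in one collapsed component have a common ancestor. So the endpoints of the edge $e$ of $T$ have stabilizers $A$ and $B$, and each of these groups is transitive on the edges at its vertex. The quotient of $T$ is therefore a single edge, and $G=A*_CB$ by \cite[Chapter I, Theorem 6]{Se}. The index of $C$ is countable since $\T$ is countable. Thus property (1) of Theorem \ref{main} holds.

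The next lemma is our counterpart of the statement in \cite{Co} that a subgroup which meets the chain cofinally is the whole group.

\begin{lemma}\label{cofinal}
Suppose $s\in G\setminus\{1\}$ and $X\subseteq G$ is uncountable, and that the sets $\Per(\langle s,x\rangle)$ for $x\in X$ are all equal to one nonempty set $Y$. Then $G_Y\leq\langle\{s\}\cup X\rangle$. In particular,
\begin{enumerate}[(a)]
\item every uncountable subgroup of $G$ contains $G_Y$ for some small subtree $Y$; and
\item if $Y$ and $Y'$ are small subtrees which intersect, then $\langle G_Y,G_{Y'}\rangle=G_{Y\cap Y'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrinking $X$, we may assume that its elements have the same label. Let $c\in G_Y$. Choose $\alpha<\omega_1$ so that $s,c\in G_\alpha$, the set $X\cap G_\alpha$ is infinite, and there is some $x\in X\cap(G_{\alpha+1}\setminus G_\alpha)$. By $(*)_3$ we have $c\in\langle s,x,x'\rangle$ for some $x'\in X\cap G_\alpha$.

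For (a), let $M$ be an uncountable subgroup. Then $M_e$ has countable index in $M$ and is uncountable. Fix $s\in M_e\setminus\{1\}$. For each $x\in M_e$ the set $\Per(\langle s,x\rangle)$ contains $e$, so it is a small subtree. Uncountably many $x$ give the same one, and the first assertion applies.

For (b), take $s\in G_Y$ with $\Per(\langle s\rangle)=Y$, and let $X$ be the set of $x\in G_{Y'}$ with $\Per(\langle x\rangle)=Y'$. Then $X$ is uncountable and $\Per(\langle s,x\rangle)=Y\cap Y'$ for all $x\in X$. So $G_{Y\cap Y'}\leq\langle G_Y,G_{Y'}\rangle$, and the reverse inclusion is clear.
\end{proof}

\begin{lemma}\label{verification}
The group $G$ has properties (2)--(4) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Let $M\leq G$ be uncountable, and choose a small subtree $Y$ with $G_Y\leq M$. If $M$ has a bounded orbit in $T$, it fixes a vertex of $T$ and is conjugate into $A$ or $B$. Otherwise, since $Y$ has bounded image in $T$, there are $g\in M$ and a vertex $p\notin Y\cup gY$ of type $0$ which separates $Y$ from $gY$. The least subtree containing $Y\cup\{p\}$ and the least subtree containing $gY\cup\{p\}$ are small, their pointwise stabilizers lie in $M$, and their intersection is $\up p$. So $G_p\leq M$ by Lemma \ref{cofinal}(b). After conjugating $M$ we may assume $C\leq M$.

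Let $m=\sup\{j\mid A_j\leq M\}$ and $n=\sup\{j\mid B_j\leq M\}$. We show that each $g\in M$ lies in $\langle A_m,B_n\rangle$, by induction on the distance from $e$ to $ge$ in $\T$. If $ge=e$ then $g\in C$. Otherwise the path from $e$ to $ge$ begins by ascending, say to $a_j$ with $j\geq1$, and then descends to a vertex $e'$ of type $0$. Let $Y'$ be the least subtree containing $a_j$ and $ge$. Then $G_{Y'}\leq gCg^{-1}\leq M$ and $Y'\cap\up e=\up a_j$. Lemma \ref{cofinal}(b) gives $A_j\leq M$, so $j\leq m$. Choose $a\in A_j$ with $ae'=e$. Then $age$ is closer to $e$ than $ge$ is, so $ag$, and with it $g$, lies in $\langle A_m,B_n\rangle$. This proves (2).

For (3), let $N$ be a nontrivial normal subgroup. A nontrivial element of $N$ lies in a countable malnormal subgroup of $G$, so it has uncountably many conjugates. Hence $N$ is uncountable. If $N$ fixed a vertex of $T$, it would fix the whole orbit of that vertex, and so every vertex of $\T$. This is impossible because $\Per(N')$ is empty or small for every nontrivial cyclic subgroup $N'$. By (2), then, $N$ contains every conjugate of $C$. If $j\geq1$ and $a\in A_j\setminus A_{j-1}$, then $\up e\cap\up(ae)=\up a_j$, so
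$$A_j=\langle C,aCa^{-1}\rangle\leq N$$
by Lemma \ref{cofinal}(b). Similarly $B_j\leq N$ for all $j$, and $N=G$.

For (4), let $M$ be a proper subgroup. If $M$ is countable, then $M\leq G_\alpha<G_{\alpha+1}<G$ for some $\alpha<\omega_1$. If $M$ is uncountable, then by (2) some conjugate of $M$ lies in $\langle A,B_n\rangle$ or in $\langle A_n,B\rangle$ with $n$ finite. The normal form theorem gives $\langle A,B_n\rangle\cap B=B_n$, and so
$$\langle A,B_n\rangle<\langle A,B_{n+1}\rangle<G.$$
The same holds with the roles of $A$ and $B$ exchanged. In no case is $M$ maximal.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{hyperbolicspaces}
Goffer, Osin and Rybak \cite{GOR} proved that if a countable group has an action of general type on a hyperbolic space, then its Frattini subgroup has bounded orbits. Our group $G$ acts faithfully and edge-transitively on the countable regular tree $T$ of infinite valence. This action is of general type, while $\Phi(G)=G$ has unbounded orbits. So their theorem fails for groups of cardinality $\aleph_1$, even when the space is a countable tree.
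\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} R. B. J. T. Allenby, C. Y. Tang, \emph{On the Frattini subgroups of generalized free products and the embedding of amalgams}, Trans. Amer. Math. Soc. 203 (1975), 319--330.

\bibitem{Ar} G. N. Arzhantseva, \emph{On quasiconvex subgroups of word hyperbolic groups}, Geom. Dedicata 87 (2001), 191--208.

\bibitem{BF} M. Bestvina, M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101.

\bibitem{BW} H. Bigdely, D. T. Wise, \emph{Quasiconvexity and relatively hyperbolic groups that split}, Michigan Math. J. 62 (2013), 387--406.

\bibitem{BH} M. R. Bridson, A. Haefliger, Metric Spaces of Non-Positive Curvature, Springer (1999).

\bibitem{Co} S. M. Corson, \emph{Infinite simple groups with no proper abnormal subgroups}, arXiv preprint (2025).

\bibitem{GG} T. Gelander, Y. Glasner, \emph{Countable primitive groups}, Geom. Funct. Anal. 17 (2008), 1479--1523.

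\bibitem{Gi} R. Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra 217 (1999), 65--72.

\bibitem{GMRS} R. Gitik, M. Mitra, E. Rips, M. Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998), 321--329.

\bibitem{GOR} G. Goffer, D. Osin, E. Rybak, \emph{Frattini subgroups of hyperbolic-like groups}, arXiv preprint (2024).

\bibitem{HN} G. Higman, B. H. Neumann, \emph{On two questions of It\^{o}}, J. London Math. Soc. 29 (1954), 84--88.

\bibitem{Ka1} I. Kapovich, \emph{A non-quasiconvexity embedding theorem for hyperbolic groups}, Math. Proc. Cambridge Philos. Soc. 127 (1999), 461--486.

\bibitem{Ka2} I. Kapovich, \emph{The combination theorem and quasiconvexity}, Internat. J. Algebra Comput. 11 (2001), 185--216.

\bibitem{Ob0} V. N. Obraztsov, \emph{An embedding theorem for groups and its corollaries}, Mat. Sb. 180 (1989), 529--541.

\bibitem{Ob} V. N. Obraztsov, \emph{A new embedding scheme for groups and some applications}, J. Austral. Math. Soc. Ser. A 61 (1996), 267--288.

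\bibitem{Se} J.-P. Serre, Trees, Springer (1980).

\bibitem{Sh} S. Shelah, \emph{On a problem of Kurosh, J\'{o}nsson groups, and applications}, in Word Problems II, North-Holland (1980), 373--394.

\bibitem{Wh} A. Whittemore, \emph{On the Frattini subgroup}, Trans. Amer. Math. Soc. 141 (1969), 323--333.

\end{thebibliography}

\end{document}
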